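\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{Z}_{\geq 0}}
\def\Acal{\mathcal{A}}
\def\Lcal{\mathcal{L}}
\def\Tcal{\mathcal{T}}
\def\sym{\operatorname{sym}}
\def\lcm{\operatorname{lcm}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\br}[1]{\langle #1 \rangle}

\begin{document}

\title[Negative Values of Triangular Bases]
{Negative Values of Triangular and Dual Canonical Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In symmetric Kac--Moody type, the elements of the dual canonical basis are nonnegative on totally nonnegative elements of the unipotent group. We show that this fails in symmetrizable type. The counterexample is an element of the Berenstein--Zelevinsky triangular basis of an acyclic quantum cluster algebra. We compute it in closed form and find that its classical limit is negative at a point where every cluster variable is positive. We also disprove the conjecture of Lee, Li, Rupel and Zelevinsky that the triangular basis is always strongly positive in rank two. More generally, for a connected exchange matrix, a common triangular basis can have positive structure constants only if the entries of the skew-symmetrizer are totally ordered by divisibility.
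\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lusztig's theory of total positivity \cite{lusztig-tp} rests on the positivity of the canonical basis. When the Cartan matrix is symmetric, the structure constants of this basis are nonnegative \cite{lusztig-book}. Consequently, each element of the dual canonical basis, viewed at $q=1$ as a function on the unipotent group, is nonnegative on the totally nonnegative part of the group. Cluster algebras were introduced in \cite{ca1} to study this link. For a quantum cluster algebra \cite{quantum} with an acyclic seed, the role of the dual canonical basis is played by the \emph{triangular basis} of Berenstein and Zelevinsky \cite{triangular}. Qin defined \emph{common triangular bases} for more general seeds \cite{qin-triangular}, and proved that they include both the bases of \cite{triangular} and the dual canonical bases of quantum unipotent cells \cite{qin-compare, qin-dual}.

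For an acyclic skew-symmetric exchange matrix, the triangular basis has positive structure constants and positive Laurent expansions \cite{kq, qin-compare}. Lee, Li, Rupel and Zelevinsky conjectured that in rank two, positivity survives without skew-symmetry. According to \cite[Conjecture 13(b)]{llrz}, the triangular basis of the algebra $\Acal_v(b,c)$ is its largest strongly positive basis for all $b$ and $c$. The competing quantum greedy basis is known not to be positive for some pairs with $b \nmid c$ and $c \nmid b$ \cite{llrz}; see \cite{nakanishi} for the related nonpositivity of quantum scattering diagrams. In non-simply-laced finite types, negative structure constants for the canonical basis were found by Yamane and Tsuchioka (see the references in \cite[Section 1]{qin-dual}), and Kazhdan--Lusztig polynomials with a negative coefficient were recently found by Jang \cite{jang}.

These examples concern individual coefficients. A polynomial with a negative coefficient may still be positive on the positive orthant, so they do not decide whether the dual canonical basis takes nonnegative \emph{values} on totally nonnegative elements. For non-simply-laced groups of finite type, this property is asserted in \cite{leclerc}.

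In this paper, we show that the property fails for symmetrizable Kac--Moody groups (Theorem \ref{thm:km}). The proof is based on a closed formula for a family of triangular basis elements (Theorem \ref{thm:star}). At $v=1$, one of these elements has a negative Laurent coefficient in rank $11$, and another takes a negative value at a positive point in rank $67$. We also show that the conjecture of \cite{llrz} is false whenever neither of $b,c$ divides the other (Theorem \ref{thm:rank2}), and that this divisibility condition is sharp for an infinite family of structure constants. Theorem \ref{thm:chain} extends the obstruction to common triangular bases of any rank. All computations are carried out by hand.

Two cases are not settled here. Our Kac--Moody example has indefinite type, so it says nothing about values in finite or affine type. In rank two, we do not determine whether \emph{all} structure constants are positive when one of $b,c$ is a proper divisor of the other.

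\section{Quantum Cluster Algebras} \label{section:qca}

We use the conventions of \cite{triangular}; proofs of the facts in this section are in \cite{quantum}. Write $[1,n]=\{1,\ldots,n\}$ and $[x]_+=\max(x,0)$, the latter being applied to vectors componentwise. The standard basis vectors are denoted by $e_i$.

\begin{definition}
Let $m \geq n \geq 1$. A \emph{quantum seed} is given by an $m \times n$ integer matrix $\tilde B=(b_{ij})$ with columns $b_1,\ldots,b_n$, positive integers $d_1,\ldots,d_n$, and a skew-symmetric integral form $\Lambda$ on $\ZZ^m$ such that
\begin{equation} \label{eq:compatible}
\Lambda(b_j,e_i)=\delta_{ij}d_j \qquad (i \in [1,m],\ j \in [1,n]).
\end{equation}
Its \emph{quantum torus} $\Tcal$ is the $\ZZ[v^{\pm1}]$-algebra with basis $X^a$ $(a \in \ZZ^m)$ and product $X^aX^{a'}=v^{\Lambda(a,a')}X^{a+a'}$. We put $X_i=X^{e_i}$.
\end{definition}

The top $n \times n$ block $B$ of $\tilde B$ is the \emph{exchange matrix}. By \eqref{eq:compatible}, the columns $b_j$ are linearly independent, and $\Lambda(b_i,b_j)=d_ib_{ij}=-d_jb_{ji}$. Conversely, any $B$ and $(d_i)$ with $d_ib_{ij}=-d_jb_{ji}$ come from a quantum seed \cite[Section 1]{triangular}.

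Mutation in direction $j$ keeps the $d_i$ and replaces $X_j$ by
\begin{equation} \label{eq:exchange}
X'_j=X^{-e_j+[b_j]_+}+X^{-e_j+[-b_j]_+}.
\end{equation}
It changes the signs in row and column $j$ of $\tilde B$, and replaces every other entry $b_{ki}$ by $b_{ki}+[b_{kj}]_+[b_{ji}]_+-[-b_{kj}]_+[-b_{ji}]_+$. The \emph{quantum cluster algebra} $\Acal$ is generated by the variables of all seeds reached by mutations, together with $X_{n+1}^{-1},\ldots,X_m^{-1}$. It is contained in $\Tcal$. The \emph{bar-involution} sends $v$ to $v^{-1}$ and fixes each $X^a$.

For integers $d \geq 1$ and $r \geq 0$, set
\[
\br{r}=v^r-v^{-r}, \qquad [r]_d=\frac{\br{dr}}{\br{d}},
\]
and define the bar-invariant binomial coefficients by
\begin{equation} \label{eq:Pi}
\Pi_{r,d}(y)=\prod_{s=1}^{r}\bigl(1+v^{d(r+1-2s)}y\bigr)=\sum_{p \geq 0}\qbin{r}{p}_d y^p.
\end{equation}
If $\Lambda(a,a')=\pm d$, the quantum binomial theorem reads
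\begin{equation} \label{eq:binomial}
(X^a+X^{a+a'})^r=\sum_{p \geq 0}\qbin{r}{p}_d X^{ra+pa'}.
\end{equation}
In particular, if $a_j \geq 0$, the monomial $(X')^a$ of the seed mutated in direction $j$ is
\begin{equation} \label{eq:monomial-mutation}
(X')^a=\sum_{p \geq 0}\qbin{a_j}{p}_{d_j}X^{\varphi(a)+pb_j},
\end{equation}
where $\varphi$ is linear, $\varphi(e_j)=-e_j+[-b_j]_+$, and $\varphi(e_i)=e_i$ for $i \neq j$.

\section{Triangular Bases} \label{section:triangular}

For this section, assume that $B$ is \emph{bipartite}. This means that there is a function $\varepsilon:[1,n] \to \{\pm1\}$ such that $b_{ij}>0$ implies $\varepsilon(i)=-1$ and $\varepsilon(j)=1$. Choose a linear order $\lhd$ on $[1,n]$ in which the indices with $\varepsilon=1$ come first. Then $b_{ij} \leq 0$ for $i \lhd j$, as is required in \cite[Theorem 1.6]{triangular}.

\begin{definition}
A \emph{standard monomial} is an element
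\begin{equation} \label{eq:standard-def}
v^{\nu}X^w\prod_{j \in [1,n]}^{\lhd}(X'_j)^{s_j},
\end{equation}
where $w \in \ZZ^m$, and $w_j,s_j \geq 0$ and $w_js_j=0$ for $j \in [1,n]$. The integer $\nu$ is chosen so that replacing each $X'_j$ by $X^{-e_j+[b_j]_+}$ gives a bar-invariant monomial.
\end{definition}

\begin{theorem} \cite[Theorems 1.4 and 1.6]{triangular} \label{thm:bz}
The standard monomials form a $\ZZ[v^{\pm1}]$-basis of $\Acal$. For each standard monomial $E$ there is a unique bar-invariant $C \in \Acal$ such that $C-E$ is a $v\ZZ[v]$-linear combination of standard monomials. These elements $C$ form a basis of $\Acal$, the \emph{triangular basis}. It does not depend on the choice of the bipartite seed or of $\lhd$.
\end{theorem}

Put $\beta_j=\varepsilon(j)b_j$, so that the $i$th entry of $\beta_j$ is $|b_{ij}|$ for $i \leq n$. Let $|B|=(|b_{ij}|)$. For $p \in \NN^n$ and $r \in \ZZ^n$, write $\beta(p)=\sum p_j\beta_j$ and
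\begin{equation} \label{eq:g-def}
\omega(p)=\sum_{i<j}d_i|b_{ij}|p_ip_j, \qquad
g_r(p)=v^{\omega(p)}\prod_{j=1}^n\qbin{[r_j]_+}{p_j}_{d_j}.
\end{equation}
For $a \in \ZZ^m$, let $r(a)=-(a_1,\ldots,a_n)$. Note that $r(a+\beta(p))=r(a)-|B|p$.

\begin{proposition} \label{prop:standard}
The standard monomials are the elements
\[
E_a=\sum_{p \in \NN^n}g_{r(a)}(p)X^{a+\beta(p)} \qquad (a \in \ZZ^m).
\]
\end{proposition}
\begin{proof}
Let $\eta_j=-e_j+[-\beta_j]_+$. Its first $n$ entries are those of $-e_j$, and $X'_j=X^{\eta_j}+X^{\eta_j+\beta_j}$. The map $(w,s) \mapsto a=w+\sum s_j\eta_j$ is a bijection onto $\ZZ^m$, and $s=[r(a)]_+$.

Expand \eqref{eq:standard-def} by \eqref{eq:binomial}. By \eqref{eq:compatible}, we have $\Lambda(w,\beta_j)=0$ if $s_j>0$, and $\Lambda(\eta_i,\beta_j)=0$ if $i \neq j$. Also $\Lambda(\beta_i,\beta_j)=d_i|b_{ij}|$ if $i \lhd j$. So \eqref{eq:standard-def} is $E_a$ times a power of $v$. The term used to fix $\nu$ has $p_j=s_j$ when $\varepsilon(j)=1$ and $p_j=0$ otherwise. For this term $\omega(p)=0$, so the power of $v$ is trivial.
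\end{proof}

Let $C_a$ be the triangular basis element attached to $E_a$. Any Laurent polynomial $f=\sum f_jv^j$ is uniquely the sum of a bar-invariant one, denoted $\sym(f)$, and an element $f^+$ of $v\ZZ[v]$. Explicitly,
\begin{equation} \label{eq:plus}
f^+=\sum_{j>0}(f_j-f_{-j})v^j.
\end{equation}
The next proposition is the usual Kazhdan--Lusztig recursion in this setting.

\begin{proposition} \label{prop:recursion}
Let $r=r(a)$. There are finite expansions
\[
C_a=\sum_{p \in \NN^n}c_r(p)X^{a+\beta(p)}, \qquad
E_a=\sum_{p \in \NN^n}P_r(p)C_{a+\beta(p)},
\]
where $c_r(0)=P_r(0)=1$, each $c_r(p)$ is bar-invariant, and $P_r(p) \in v\ZZ[v]$ for $p \neq 0$. The coefficients are determined by these properties and by
\begin{equation} \label{eq:recursion}
g_r(p)=\sum_{p'+p''=p}P_r(p')\,c_{r-|B|p'}(p'').
\end{equation}
In particular, they depend only on $r$, $p$, $|B|$ and the $d_i$.
\end{proposition}
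\begin{proof}
Write $a \leq a'$ if $a'-a \in \beta(\NN^n)$. This is a partial order with finite intervals, and $E_a$ is $X^a$ plus higher terms. Let $C_a=E_a+\sum h_{a'}E_{a'}$ with $h_{a'} \in v\ZZ[v]$. Suppose that $h_{a'} \neq 0$ for some $a' \not\geq a$, and take a minimal such $a'$. Then $h_{a'}$ is the coefficient of $X^{a'}$ in $C_a$, which contradicts bar-invariance. Similarly $h_a=0$.

This gives the first expansion, and the second follows by inverting a unitriangular matrix. Comparing coefficients gives \eqref{eq:recursion}. For $p \neq 0$, this equation expresses $c_r(p)+P_r(p)$ through coefficients with smaller $p$, and \eqref{eq:plus} separates the two summands.
\end{proof}

It is convenient to use generating polynomials in commuting variables $y_1,\ldots,y_n$, which are fixed by the bar-involution. Set
\[
G_r=\sum_p g_r(p)y^p, \qquad F_r=\sum_p c_r(p)y^p, \qquad
\Lcal_r=\bigoplus_{p \in \NN^n}\ZZ[v]\,y^pF_{r-|B|p}.
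\]
Then $G_r=\sum_p P_r(p)y^pF_{r-|B|p}$. The only bar-invariant element of $v\Lcal_r$ is $0$. Hence
\begin{equation} \label{eq:characterization}
F_r \text{ is the unique bar-invariant element of } G_r+v\Lcal_r.
\end{equation}

For $r,\tau \in \NN^n$, let $G_{r;\tau}=G_r(v^{d_1\tau_1}y_1,\ldots,v^{d_n\tau_n}y_n)$. We will need a straightening rule of the kind used in \cite{triangular}.

\begin{lemma} \label{lemma:straighten}
If $r_i,\tau_i \geq 1$, then
\begin{equation} \label{eq:straighten}
G_{r;\tau}=G_{r-e_i;\,\tau-e_i}+v^{d_i(r_i+\tau_i-1)}\,y_i\,G_{r-e_i;\,\tau-e_i+|B|e_i}.
\end{equation}
Moreover, $G_{r;\tau} \in \Lcal_{r-\tau}$ for all $r,\tau \in \NN^n$.
\end{lemma}
\begin{proof}
By \eqref{eq:Pi},
\[
\Pi_{r_i,d_i}(v^{d_i\tau_i}y)=\Pi_{r_i-1,d_i}(v^{d_i(\tau_i-1)}y)\,\bigl(1+v^{d_i(r_i+\tau_i-1)}y\bigr).
\]
Fix the exponents $p_j$ for $j \neq i$, and apply this identity with $y=y_i\prod_j v^{d_j|b_{ji}|p_j}$. This proves \eqref{eq:straighten}.

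If $r_i\tau_i=0$ for all $i$, then $G_{r;\tau}=G_{r-\tau} \in \Lcal_{r-\tau}$. The general case follows from \eqref{eq:straighten} by induction on $\sum r_i$, because $y_i\Lcal_{r-\tau-|B|e_i} \subset \Lcal_{r-\tau}$.
\end{proof}

\section{Structure Constants in Rank Two} \label{section:rank2}

Let $b,c \geq 1$. The algebra $\Acal_v(b,c)$ of \cite{llrz} is given by $m=n=2$ and
\[
B=\begin{pmatrix}0&-b\\ c&0\end{pmatrix}, \qquad (d_1,d_2)=(c,b), \qquad \Lambda(e_2,e_1)=1.
\]
For $r=(r_1,r_2) \in \NN^2$, the standard monomial $E_{-r}$ is a power of $v$ times the product of the two basis elements $(X'_1)^{r_1}$ and $(X'_2)^{r_2}$. So, up to a power of $v$, the $P_r(p)$ are structure constants of the triangular basis. A strongly positive basis in the sense of \cite{llrz} must have all its structure constants in $\NN[v^{\pm1}]$.

\begin{theorem} \label{thm:rank2}
The following hold in $\Acal_v(b,c)$.
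\begin{enumerate}
\item Let $r \in \NN^2$ and $k \geq 0$, and put $s=\min(r_2,c)$ and $t=\max(r_2,c)$. Then
\[
P_r(1,k)=\left(v^{bkt}\qbin{s}{k}_b[r_1]_c\right)^{+}.
\]
\item Suppose that $b \nmid c$ and $c \nmid b$, and let $\ell=\lcm(b,c)$. Then the coefficient of $v^{\ell-b-c}$ in $P_{(\ell/c,\,c)}(1,1)$ is $-1$. In particular, the triangular basis is not strongly positive.
\item If $b \mid c$ or $c \mid b$, then all the polynomials in $(1)$ have nonnegative coefficients.
\end{enumerate}
\end{theorem}

\begin{remark}
The recursion \eqref{eq:recursion} treats the two indices alike. So there are corresponding statements for $P_r(k,1)$.
\end{remark}

\begin{example} \label{example:32}
Let $(b,c)=(3,2)$ and $r=(3,2)$. Then
\[
g_r(1,1)=v^6[3]_2[2]_3=v^{-1}+v^3+v^5+v^7+v^9+v^{13}.
\]
Hence $c_r(1,1)=v^{-1}+v$, and the basis element $1$ occurs in $E_{-r}$ with coefficient
\[
P_r(1,1)=-v+v^3+v^5+v^7+v^9+v^{13}.
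\]
\end{example}

The rest of this section contains the proof of Theorem \ref{thm:rank2}.

\subsection{The formula}

For every $r \in \ZZ^2$, the coefficients $g_r(0,k)$ and $g_r(k,0)$ are bar-invariant. By induction on $k$, equation \eqref{eq:recursion} gives
\begin{equation} \label{eq:axes}
P_r(p)=0 \ \text{ and } \ c_r(p)=g_r(p) \qquad \text{if } p \neq 0 \text{ and } p_1p_2=0.
\end{equation}
Since $r-|B|p=(r_1-bp_2,\,r_2-cp_1)$, the equations \eqref{eq:recursion} with $p_1=1$ become
\[
[r_1]_c\,\Pi_{r_2,b}(v^{bc}y)=\sum_k c_r(1,k)y^k+\Pi_{[r_2-c]_+,b}(y)\sum_k P_r(1,k)y^k.
\]
Comparing linear factors shows that
\[
\Pi_{r_2,b}(v^{bc}y)=\Pi_{s,b}(v^{bt}y)\,\Pi_{[r_2-c]_+,b}(y).
\]
The last factor is bar-invariant and has constant term $1$. After dividing by it, we see that
\[
[r_1]_c\,\Pi_{s,b}(v^{bt}y)-\sum_k P_r(1,k)y^k
\]
is bar-invariant. This proves (1).

\subsection{The case of incomparable weights}

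\begin{lemma} \label{lemma:gap}
Let $d,d'$ be positive integers, neither of which divides the other. Put $\ell=\lcm(d,d')$ and $N=\ell-d-d'$, and let $\omega$ be a positive multiple of $d'$. Then $N>0$, and
\[
f=v^{\omega}[\ell/d]_d\,[\omega/d']_{d'}
\]
satisfies $f_{-N}=1$ and $f_N=0$.
\end{lemma}
\begin{proof}
Both $d$ and $d'$ are proper divisors of $\ell$, and they are distinct. So $N>0$. We have
\[
f=v^{-N}\sum_{0 \leq i<\ell/d}\ \sum_{0 \leq j<\omega/d'}v^{2(di+d'j)},
\]
which gives $f_{-N}=1$. A contribution to $f_N$ would satisfy $d(i+1)+d'(j+1)=\ell$. Then $d(i+1)$ would be a positive common multiple of $d$ and $d'$ smaller than $\ell$, which is impossible.
\end{proof}

Part (2) follows from (1) and \eqref{eq:plus} by taking $(d,d',\omega)=(c,b,bc)$.

\subsection{The case of comparable weights}

We may assume that $r_1 \geq 1$ and $1 \leq k \leq s$. Recall that $\qbin{s}{k}_d$ and products $[i]_d[j]_d$ are characters of $SL_2$. That is, they are sums of terms $[l]_d$.

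First suppose that $c \mid b$. By (1), the difference $P_r(1,k)-\overline{P_r(1,k)}$ equals
\[
\br{bkt}\qbin{s}{k}_b[r_1]_c=\br{c}\,[r_1]_c\,[b/c]_c\,[kt]_b\qbin{s}{k}_b.
\]
Since $[b/c]_c[l]_b=[lb/c]_c$, the right side is a sum of terms $\br{c}[l]_c=\br{cl}$ with $l \geq 1$. So $P_r(1,k)$ has nonnegative coefficients.

Now suppose that $c=bh$. Put $u=v^b$ and $N=kt$, and write $\qbin{s}{k}_b=\sum_x U(x)u^x$. The function $U$ is even and nonnegative, and it vanishes for $|x|>N$. Also $U(x) \geq U(x')$ whenever $|x| \leq |x'|$ and $x \equiv x' \pmod 2$. Fix $j>0$. By (1), the coefficient of $u^j$ in $P_r(1,k)$ is
\[
\Delta=\sum_{z \in I}\delta(z), \qquad \text{where } \delta(z)=U(z-j)-U(z+j),
\]
and $I$ is the progression with step $2h$ from $N-h(r_1-1)$ to $N+h(r_1-1)$. We have $\delta(z) \geq 0$ for $z \geq 0$ and $\delta(z) \leq 0$ for $z \leq 0$. So we may assume that $\min I<0$.

Let $J=I+2h\ZZ$. We claim that $\sum_{z \in J}\delta(z)=0$. The polynomial $V=\br{bN}\qbin{s}{k}_b$ is divisible by $\br{c}=u^h-u^{-h}$. This is clear if $t=c$. If $s=c$, it follows from $\br{bk}\qbin{c}{k}_b=\br{bc}\qbin{c-1}{k-1}_b$. Hence the coefficients of $V$, as a Laurent polynomial in $u$, sum to zero over each residue class modulo $2h$. The set $J-N$ is such a class and is stable under negation. The sum over the class $j+(J-N)$ is therefore $\sum_{z \in J}\delta(z)$, which proves the claim.

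The elements of $J$ below $I$ are negative. By the claim,
\[
\Delta \geq -\sum_{z \in J,\ z>\max I}U(z-j).
\]
If this sum vanishes, we are done. Otherwise $z-j \leq N$ for some $z \geq N+h(r_1+1)$, so $j \geq h(r_1+1)$. Then every $z \in I$ satisfies $z+j>N$, so that $\delta(z)=U(z-j) \geq 0$. Again $\Delta \geq 0$. This proves (3).

\section{Structure Constants in Arbitrary Rank} \label{section:chain}

In this section, $B$ need not be acyclic. Call $B$ \emph{connected} if the graph on $[1,n]$ with an edge $\{i,j\}$ for each $b_{ij} \neq 0$ is connected. We use only the following properties of a common triangular basis \cite{qin-triangular, qin-dual}, which hold with respect to every seed.
\begin{enumerate}
\item[(T1)] The basis consists of bar-invariant elements $L_g$ $(g \in \ZZ^m)$, and $L_g-X^g$ is a combination of the $X^{g+\tilde Bp}$ with $p \in \NN^n \setminus \{0\}$.
\item[(T2)] It contains all quantum cluster monomials.
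\item[(T3)] For $j \in [1,n]$, the element $v^{-\Lambda(e_j,g)}X_jL_g-L_{g+e_j}$ is a $v^{-1}\ZZ[v^{-1}]$-linear combination of the $L_{g+e_j+\tilde Bp}$ with $p \in \NN^n \setminus \{0\}$.
\end{enumerate}

\begin{theorem} \label{thm:chain}
Let $B$ be connected, and suppose that there is a common triangular basis with structure constants in $\NN[v^{\pm1}]$. Then for all $i,j \in [1,n]$, either $d_i \mid d_j$ or $d_j \mid d_i$.
\end{theorem}

\begin{lemma} \label{lemma:adjacent}
If $B$ is connected and $i \neq j$, then $b_{ij} \neq 0$ in some seed.
\end{lemma}
\begin{proof}
Take a shortest path $i=i_0,i_1,\ldots,i_s=j$, and suppose that $s \geq 2$. There are no other edges among its vertices. Within the path, mutation at $i_0$ only reverses the first edge. So we may assume that $b_{i_0i_1}b_{i_1i_2}>0$. Mutation at $i_1$ then joins $i_0$ to $i_2$ and keeps the later edges of the path. The distance from $i$ to $j$ has decreased, and we repeat.
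\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Suppose that neither of $d_i,d_j$ divides the other. By Lemma \ref{lemma:adjacent}, and after exchanging $i$ and $j$ if necessary, we may work in a seed with $b_{ji}=-l<0$. Put $r=\lcm(d_i,d_j)/d_i$.

Mutate in direction $j$ and then in direction $i$, and let $M$ be the $r$th power of the last new variable. Let $b'_i$ be the $i$th column after the first mutation. Its $j$th entry is $l$, and the mutation rule gives $\varphi(b'_i)=b_i$. The vector $z=-e_i+[-b'_i]_+$ has $z_j=0$. By \eqref{eq:binomial} and \eqref{eq:monomial-mutation},
\[
M=\bigl((X')^z+(X')^{z+b'_i}\bigr)^r=\sum_{p,p' \geq 0}\qbin{r}{p}_{d_i}\qbin{lp}{p'}_{d_j}X^{g+pb_i+p'b_j},
\]
where $g=r\varphi(z)$. By (T1) and (T2), $M=L_g$. Since $\Lambda(e_j,\tilde Bp)=-d_jp_j \leq 0$ for $p \in \NN^n$, repeated use of (T3) gives
\[
v^{-l\Lambda(e_j,g)}X_j^{\,l}M=\sum_{p \in \NN^n}R(p)L_{g+le_j+\tilde Bp},
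\]
where $R(0)=1$ and $R(p) \in v^{-1}\ZZ[v^{-1}]$ for $p \neq 0$.

On the left side, the coefficients of $X^{g+le_j+\tilde Bp}$ for $p=e_i$, $e_j$ and $e_i+e_j$ are
\[
[r]_{d_i}, \qquad 0, \qquad v^{-ld_j}[r]_{d_i}[l]_{d_j}.
\]
The first two are bar-invariant, so $R(e_i)=R(e_j)=0$. The third is $\overline f$, where $f$ is given by Lemma \ref{lemma:gap} with $(d,d',\omega)=(d_i,d_j,ld_j)$. Therefore $\overline f-R(e_i+e_j)$ is bar-invariant, and $R(e_i+e_j)=\overline{f^+}$. By Lemma \ref{lemma:gap}, this polynomial has a coefficient equal to $-1$. As $X_j^{\,l}$ and $M$ are basis elements, this is a contradiction.
\end{proof}

\section{Negative Values of Triangular Bases} \label{section:star}

Fix $k \geq 1$ and let $n=2k+1$. Define $d_1,\ldots,d_n$ and a bipartite matrix $B^{(k)}$ as follows. Let $d_n=1$, and for $\alpha \in [1,k]$ let
\begin{gather*}
d_{2\alpha-1}=2, \qquad d_{2\alpha}=3, \\
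b_{2\alpha,2\alpha-1}=2, \qquad b_{2\alpha-1,2\alpha}=-3, \qquad
b_{n,2\alpha-1}=2, \qquad b_{2\alpha-1,n}=-1.
\end{gather*}
All other entries are $0$. The graph of $B^{(k)}$ is a tree with center $n$ and $k$ \emph{arms} $\{2\alpha-1,2\alpha\}$. Each arm carries the exchange matrix of $\Acal_v(3,2)$.

In the generating polynomials, we rename the variable of the center $x$, and the variables of the indices $2\alpha-1$ and $2\alpha$ we rename $y_\alpha$ and $z_\alpha$. Put
\begin{align*}
H_0(y,z)&=\Pi_{4,2}(y)+[2]_3\,z+z^2+[2]_3\,yz, \\
H_1(y,z)&=\Pi_{3,2}(y)+[2]_3\,z+z^2+[2]_1\,yz, \\
H_2(y,z)&=\Pi_{2,2}(y)+[2]_3\,z+z^2,
\end{align*}
and write $H_j^{(\alpha)}=H_j(y_\alpha,z_\alpha)$.

\begin{theorem} \label{thm:star}
For the matrix $B^{(k)}$, let $r \in \ZZ^n$ be equal to $(4,2)$ on each arm and to $2$ at the center. Then
\[
F_r=\prod_{\alpha}H_0^{(\alpha)}
+x\left([2]_1\prod_{\alpha}H_1^{(\alpha)}-\sum_{\alpha}y_\alpha z_\alpha\prod_{\gamma \neq \alpha}H_1^{(\gamma)}\right)
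+x^2\prod_{\alpha}H_2^{(\alpha)}.
\]
\end{theorem}

\begin{corollary} \label{cor:negative}
Take any quantum seed with exchange matrix $\pm B^{(k)}$, and a triangular basis element $C_a$ with $r(a)=r$ as in Theorem \ref{thm:star}. Let $C$ be the Laurent polynomial in $X_1,\ldots,X_m$ obtained from $C_a$ by setting $v=1$.
\begin{enumerate}
\item If $k \geq 5$, then $C$ has a negative coefficient.
\item If $k \geq 33$, then $C$ takes a negative value at a point where $X_1,\ldots,X_m$, and hence all cluster variables, are positive.
\end{enumerate}
\end{corollary}
\begin{proof}
The $d_i$ of the seed are proportional to the ones above. Rescaling them only rescales the exponents of $v$ in \eqref{eq:recursion}, so Theorem \ref{thm:star} computes $C$.

The coefficient of $x\prod_\alpha y_\alpha z_\alpha$ in $F_r$ is
\[
(v+v^{-1})^{k-1}\bigl((v+v^{-1})^2-k\bigr).
\]
At $v=1$ it equals $2^{k-1}(4-k)$, which proves (1).

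At $v=1$ and $(y,z)=(3,8)$, we have
\[
H_0=384, \qquad H_1=192, \qquad H_2=96, \qquad yz=24.
\]
Substitute $y_\alpha=3$, $z_\alpha=8$ and $x=2^k$. Then $F_r$ takes the value
\begin{equation} \label{eq:value}
384^k\left(1+\Bigl(2-\frac{k}{8}\Bigr)+1\right)=384^k\cdot\frac{32-k}{8}.
\end{equation}
The $\beta_j$ are linearly independent, so there are positive values of $X_1,\ldots,X_m$ at which the monomials $X^{\beta_j}$ take any prescribed positive values. At a suitable such point, $C$ is $X^a$ times \eqref{eq:value}. All cluster variables are positive there, because the exchange relations are subtraction-free. This proves (2).
\end{proof}

\begin{remark}
Theta functions have nonnegative Laurent coefficients \cite{ghkk}. So for $k \geq 5$, the element $C$ is not a nonnegative combination of theta functions.
\end{remark}

The proof of Theorem \ref{thm:star} has two steps. We first compute on a single arm, where the term $-v$ of Example \ref{example:32} appears. We then attach the arms to the center. The coefficient $v+v^{-1}$ at the center moves each of the $k$ negative terms to degree zero, so that all of them survive in $F_r$.

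\subsection{A single arm}

In this subsection we work in $\Acal_v(3,2)$, with variables $y,z$. To keep this case apart from that of $B^{(k)}$, we write $G^\circ$, $F^\circ$ and $\Lcal^\circ$ for $G$, $F$ and $\Lcal$. For $j \in \{0,1,2\}$ and $p \in \NN^2$, set
\[
D_{j,p}=y^{p_1}z^{p_2}F^\circ_{(4-j-3p_2,\ 2-2p_1)}.
\]
For each $j$, these bar-invariant polynomials form the defining basis of $\Lcal^\circ_{(4-j,2)}$.

\begin{lemma} \label{lemma:arm1}
We have $D_{j,0}=H_j$ for $j=0,1,2$, and $D_{1,(1,1)}=yz$. Moreover, $P_{(3,2)}(p) \in v^2\ZZ[v]$ for $p \notin \{(0,0),(1,1)\}$.
\end{lemma}
\begin{proof}
Let $\rho=(i,2)$ with $i=4-j$. By \eqref{eq:axes}, a nonzero $p'$ with $P_\rho(p') \neq 0$ has $p'_1,p'_2 \geq 1$. Then $\rho-|B|p' \leq (1,0)$ componentwise. For such a vector, $G^\circ$ is $1$ or $1+y$. It is bar-invariant, so it equals $F^\circ$. In particular $D_{1,(1,1)}=yz$.

It also follows that all terms of \eqref{eq:recursion} with $p' \neq 0$ lie in $v\ZZ[v]$. Hence
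\[
c_\rho(p)=\sym\bigl(g_\rho(p)\bigr), \qquad
g_\rho(p)=v^{6p_1p_2}\qbin{i}{p_1}_2\qbin{2}{p_2}_3.
\]
The terms with $p_1p_2=0$ contribute $\Pi_{i,2}(y)+[2]_3z+z^2$ to $F^\circ_\rho$. Next,
\[
g_\rho(1,1) \in v^{5-2i}(1+v^4\ZZ[v]).
\]
So $c_\rho(1,1)$ equals $[2]_3$, $[2]_1$ and $0$ for $i=4$, $3$ and $2$, respectively. For the remaining $p$ with $g_\rho(p) \neq 0$, the lowest exponent of $v$ in $g_\rho(p)$ is
\[
2p_1(p_1+3p_2-i)-3p_2(2-p_2) \geq 17-4i>0.
\]
Thus $c_\rho(p)=0$ for these $p$, and $F^\circ_\rho=H_j$.

Finally, let $i=3$. Then $\rho-|B|p' \leq (0,0)$ whenever $p'_1,p'_2 \geq 1$, and the corresponding $F^\circ$ is $1$. So $P_\rho(p)=g_\rho(p)^+$ for all $p \neq 0$. For $p \neq (1,1)$, this lies in $v^5\ZZ[v]$.
\end{proof}

\begin{lemma} \label{lemma:arm2}
For $j=0,1,2$, there is a finite expansion
\[
G^\circ_{(4,2)}(v^{2j}y,z)=\sum_{p \in \NN^2}Q_j(p)D_{j,p}
\]
with $Q_j(0)=1$, such that the following hold for $p \neq 0$.
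\begin{enumerate}
\item $Q_j(p) \in v\ZZ[v]$, and $Q_j(p)=0$ unless $p_1 \geq 1$.
\item The coefficient of $v$ in $Q_1(p)$ is $-1$ if $p=(1,1)$, and $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The left side is $G^\circ_{(4,2);(j,0)}$. By \eqref{eq:straighten},
\begin{align*}
G^\circ_{(4,2);(1,0)}&=G^\circ_{(3,2)}+v^8y\,G^\circ_{(3,2);(0,2)}, \\
G^\circ_{(4,2);(2,0)}&=G^\circ_{(2,2)}+v^6y\,G^\circ_{(2,2);(0,2)}+v^{10}y\,G^\circ_{(3,2);(1,2)}.
\end{align*}
By the second part of Lemma \ref{lemma:straighten}, for each $j$ the difference $G^\circ_{(4,2);(j,0)}-G^\circ_{(4-j,2)}$ lies in $v^6y\,\Lcal^\circ_{(4-j,0)}$. This is the $v^6\ZZ[v]$-span of the $D_{j,p}$ with $p_1 \geq 1$. On the other hand,
\[
G^\circ_{(4-j,2)}=\sum_p P_{(4-j,2)}(p)D_{j,p}.
\]
Now (1) follows from \eqref{eq:axes}, and (2) follows from Example \ref{example:32} and Lemma \ref{lemma:arm1}.
\end{proof}

\subsection{Attaching the arms}

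We return to the matrix $B^{(k)}$. Write a vector in $\ZZ^n$ as $\rho=(\rho^1,\ldots,\rho^k,\rho_n)$, where $\rho^\alpha \in \ZZ^2$ is its restriction to the $\alpha$th arm.

\begin{lemma} \label{lemma:product}
If $\rho_n \leq 0$, then $F_\rho=\prod_\alpha F^\circ_{\rho^\alpha}(y_\alpha,z_\alpha)$.
\end{lemma}
\begin{proof}
The condition $\rho_n \leq 0$ is preserved by $\rho \mapsto \rho-|B|p$. Under this condition, $g_\rho(p)$ vanishes for $p_n>0$, and is the product of the $g_{\rho^\alpha}(p^\alpha)$ for $p_n=0$. Define candidates for $c_\rho(p)$ and $P_\rho(p)$ from the coefficients of the arms by the same rule. Multiplying the equations \eqref{eq:recursion} for the $k$ arms shows that the candidates satisfy \eqref{eq:recursion}. They also have the other properties in Proposition \ref{prop:recursion}, so they are the true coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
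Group the terms of $G_r$ by the exponent $j$ of $x$. By \eqref{eq:g-def} and Lemma \ref{lemma:arm2},
\[
G_r=\sum_{j=0}^{2}\qbin{2}{j}_1x^j\prod_\alpha G^\circ_{(4,2)}(v^{2j}y_\alpha,z_\alpha)=\sum_p Q(p)D_p.
\]
Here $p=(p^1,\ldots,p^k,j)$ with $0 \leq j \leq 2$, and
\[
Q(p)=\qbin{2}{j}_1\prod_\alpha Q_j(p^\alpha), \qquad
D_p=x^j\prod_\alpha D_{j,p^\alpha}(y_\alpha,z_\alpha).
\]
Each $D_p$ is bar-invariant. If all $p^\alpha$ are zero, then $Q(p)$ is bar-invariant, so $Q(p)^+=0$.

Suppose instead that $Q(p) \neq 0$ and that some $p^\alpha$ is nonzero. Then $p^\alpha_1 \geq 1$ by Lemma \ref{lemma:arm2}(1). So the last entry $2-2\sum_\gamma p_1^\gamma$ of $r-|B|p$ is nonpositive. The restriction of $r-|B|p$ to the arm $\gamma$ is $(4-j-3p^\gamma_2,\,2-2p^\gamma_1)$. Lemma \ref{lemma:product} therefore gives $D_p=y^pF_{r-|B|p}$, in the notation of Section \ref{section:triangular}.

We conclude that $\sum_p Q(p)^+D_p \in v\Lcal_r$. By \eqref{eq:characterization},
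\[
F_r=\sum_p\sym\bigl(Q(p)\bigr)D_p.
\]

By Lemma \ref{lemma:arm1}, the terms in which all $p^\alpha$ vanish add up to
\[
\prod_\alpha H_0^{(\alpha)}+[2]_1\,x\prod_\alpha H_1^{(\alpha)}+x^2\prod_\alpha H_2^{(\alpha)}.
\]
For every other term, $\prod_\alpha Q_j(p^\alpha)$ lies in $v\ZZ[v]$. If $j=0$ or $j=2$, it follows that $\sym(Q(p))=0$. If $j=1$, then $\sym(Q(p))$ is the coefficient of $v$ in $\prod_\alpha Q_1(p^\alpha)$. By Lemma \ref{lemma:arm2}, this coefficient is $-1$ when one $p^\alpha$ is $(1,1)$ and the others are zero, and it vanishes otherwise. In the first case,
\[
D_p=x\,y_\alpha z_\alpha\prod_{\gamma \neq \alpha}H_1^{(\gamma)}.
\]
This gives the stated formula.
\end{proof}

\section{Negative Values of Dual Canonical Bases} \label{section:km}

Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with negative Chevalley generators $f_i$, and let $N_-$ be the corresponding unipotent group. Its \emph{totally nonnegative part} is the monoid generated by the elements $\exp(tf_i)$ with $t \geq 0$. At $q=1$, each element of the dual canonical basis of $U_q^-(\mathfrak g)$ becomes a function on $N_-$.

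\begin{theorem} \label{thm:km}
Let $k \geq 33$, and let $\mathfrak g$ have the generalized Cartan matrix $2I-|B^{(k)}|$. Then some element of the dual canonical basis, specialized at $q=1$, takes a negative value on the totally nonnegative part of $N_-$.
\end{theorem}

We first recall the results that connect this statement with Section \ref{section:star}. Let $\mathbf i=(i_1,\ldots,i_m)$ be a reduced word for an element $w$ of the Weyl group, and let $A_q[N_-^w]$ be the quantum unipotent cell. Write $\Delta_j$ for the unipotent quantum minor attached to the weights $s_{i_1}\cdots s_{i_j}\varpi_{i_j}$ and $\varpi_{i_j}$. For dominant $\lambda$, write $\Delta_{w\lambda,\lambda}$ for the minor attached to $w\lambda$ and $\lambda$. The \emph{localized dual canonical basis} of $A_q[N_-^w]$ consists of the nonzero elements $\Delta_{w\lambda,\lambda}^{-1}S$, where $S$ is the image of a dual canonical basis element. Here and in the next theorem, elements are taken up to powers of $q^{1/2}$.

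\begin{theorem} \label{thm:cited}
With the notation above, the following hold.
\begin{enumerate}
\item \cite{gy, qin-dual} $A_q[N_-^w]$ is a quantum cluster algebra with $v=q^{1/2}$, and $\Delta_1,\ldots,\Delta_m$ are the variables of a seed. The localized dual canonical basis is its common triangular basis. If the seed is acyclic, this basis is the triangular basis of \cite{triangular}.
\item \cite[Theorem 6.1]{ko} The twist automorphism $\eta$ of $A_q[N_-^w]$ permutes the localized dual canonical basis.
\item \cite[Section 3]{oya} Let $\Phi_{\mathbf i}$ be the Feigin homomorphism from $A_q[N_-^w]$ to a quantum torus in $t_1,\ldots,t_m$. At $q=1$, it is the pullback along
\[
(t_1,\ldots,t_m) \mapsto \exp(t_1f_{i_1})\cdots\exp(t_mf_{i_m}).
\]
Each $\Phi_{\mathbf i}(\Delta_{w\lambda,\lambda})$ is a monomial. Each $\Phi_{\mathbf i}(\eta^{-1}\Delta_j)$ is $t_j^{-1}$ times a Laurent monomial in $t_1,\ldots,t_{j-1}$.
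\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:km}]
List $[1,n]$ in the order $\lhd$, and let $\mathbf i$ be this list written twice. The Weyl group is infinite and irreducible, so $\mathbf i$ is a reduced word \cite{speyer}. The mutable indices of its seed are the first $n$ positions. We label them by their letters. The exchange matrix then has as its entries the off-diagonal entries of the Cartan matrix, with signs determined by $\lhd$. That is, it equals $\pm B^{(k)}$.

By Corollary \ref{cor:negative} and Theorem \ref{thm:cited}(1), the localized dual canonical basis contains an element $C_a$ whose Laurent expansion $C(\Delta_1,\ldots,\Delta_m)$ at $q=1$ is negative at some point of $\mathbb R_{>0}^m$. By (2), we have $\eta^{-1}C_a=\Delta_{w\lambda,\lambda}^{-1}S$ for some $\lambda$ and some dual canonical basis element $S$.

Apply $\Phi_{\mathbf i}$ and set $q=1$. By (3), the homomorphism $\Phi_{\mathbf i}\circ\eta^{-1}$ sends each $\Delta_j$ to an invertible monomial, so it may be applied to the Laurent expansion of $C_a$ term by term. We obtain
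\[
S\bigl(\exp(t_1f_{i_1})\cdots\exp(t_mf_{i_m})\bigr)=M_0(t)\,C\bigl(M_1(t),\ldots,M_m(t)\bigr),
\]
where $M_0,\ldots,M_m$ are Laurent monomials with coefficient $1$. The matrix of exponents of $M_1,\ldots,M_m$ is triangular with diagonal entries $-1$. So $t \mapsto (M_1(t),\ldots,M_m(t))$ is a bijection of $\mathbb R_{>0}^m$ onto itself. Hence the right side is negative for some positive $t_1,\ldots,t_m$.
\end{proof}

\end{document}
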